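\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\f}[2]{\frac{#1}{#2}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\rtwo}{\mathbf R^2}
\newcommand{\ku}{\mathbf u}
\newcommand{\cb}{\mathcal B}
\newcommand{\ck}{\mathcal K}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\dpr}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Relaxation for the forced SQG: a short proof]
{On the forced surface quasi-geostrophic equation: a short proof of the sharp relaxation rates}
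\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hadadifard and Stefanov that localized perturbations, of any size, of a small steady state of the forced sub-critical SQG equation decay in $L^p(\rtwo)$ at the rate of the fractional heat kernel. Nash's argument bounds the solution by the supremum of its $L^1$ norm, and Duhamel's formula bounds that supremum by a small multiple of itself plus a sublinear term. The decay estimate needs no scaling variables, no iteration of exponents and no elliptic regularity. It includes $p=1$, has an explicit dependence on the data, and holds without the integrability hypothesis on the force. The asymptotic profile follows from the same formula.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the long time behavior of solutions to
\begin{equation}
\label{sqg}
\theta_t+\ku_\theta\cdot\nabla\theta+\La^\al\theta=f,\qquad \theta(0,x)=\theta_0(x),\qquad x\in\rtwo,\ t>0.
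\end{equation}
Here $\La=\sqrt{-\Delta}$, the force $f$ does not depend on time, and $\ku_g=(-R_2g,R_1g)$ is the divergence free field formed from the Riesz transforms of $g$. This is the forced, dissipative version of the surface quasi-geostrophic (SQG) model of \cite{CMT}. We always take $1<\al<2$.

\subsection{Regularity and decay: earlier results}
Smooth solutions are global in this range of $\al$, by the work of Constantin and Wu \cite{CW}. For $f=0$, decay estimates and large time asymptotics can be found in \cite{CW,CC,CF,HS0}. Square integrability of the data alone gives no rate of decay in $L^2$, see \cite{NS}.

For $f\neq0$, the expected limit is a steady state, that is, a solution of
\begin{equation}
\label{steady}
\La^\al\tth+\dv(\tth\,\ku_{\tth})=f.
\end{equation}
Dai \cite{Dai} constructed steady states for small forces without low frequencies, and proved that they attract finite energy solutions, with no rate. An analogous stability theorem for Navier--Stokes flows is in \cite{KPS}. Hadadifard and Stefanov \cite{HS} weakened the conditions on the force and found the optimal rate for $L^1\cap L^\infty$ perturbations. Their relaxation theorem \cite[Theorem 2]{HS} is the result that we reprove\footnote{All references to statements in \cite{HS} are to the arXiv version of August 2020.}. Their argument, the only one that we know of, is carried out in scaling variables. It uses elliptic estimates to place $\nabla\tth$ in the additional space $L^{4/(2+\al)}$, and then cycles through $L^1$, $L^2$ and $L^p$ energy inequalities, improving the decay exponent by a fixed amount in each cycle.

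\subsection{Motivation and main results}
Our aim is to reach the optimal rate in one step. The perturbation $v=\theta-\tth$ solves, with $\phi=\tth$,
\begin{equation}
\label{pert}
v_t+\La^\al v+\dv F_\phi(v)=0,\quad v(0)=v_0,\qquad F_\phi(v):=v\,\ku_\phi+\phi\,\ku_v+v\,\ku_v.
\end{equation}
Solutions are understood in the sense of Duhamel's formula \eqref{duh}. We write $\|\cdot\|_p$ for the norm of $L^p(\rtwo)$, and set
$$
r=\f{2}{\al-1},\qquad \ga_p=\f2\al\Big(1-\f1p\Big),\qquad N=\|v_0\|_1+\|v_0\|_2^{\f{3-\al}{2-\al}}.
$$
As in \cite{HS}, steady states belong to the scale invariant space $L^r$.

\begin{theorem}[Relaxation in $L^p$ spaces]
\label{main}
Let $2r<q<\infty$. There are constants $\eps_0,C>0$, depending only on $\al$ and $q$, with the following properties. Let $\tth\in L^r$ be a steady state with $\|\nabla\tth\|_{2/\al}<\eps_0$, and let $v_0\in L^1\cap L^q$.
\begin{enumerate}
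\item[(a)] Problem \eqref{pert} has a unique solution in $L^\infty_{loc}([0,\infty);L^2\cap L^q)$. This solution is continuous with values in $L^1$, and for all $t>0$,
\begin{equation}
\label{decay}
\|v(t)\|_q\leq\|v_0\|_q,\qquad \|v(t)\|_p\leq CNt^{-\ga_p},\quad 1\leq p\leq q.
\end{equation}
Consequently,
\begin{equation}
\label{decay1}
\|\theta(t)-\tth\|_p\leq\f{C(N+\|v_0\|_q)}{(1+t)^{\f2\al(1-\f1p)}},\qquad 1\leq p\leq q.
\end{equation}
\item[(b)] If $v_0\in L^\infty$, and either $f\in L^\infty$ or $\tth\in L^q$, then $v\in L^\infty([0,\infty);L^2\cap L^\infty)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item The choice $q=3r$ gives the range $1<p\leq2$ of \cite[Theorem 2]{HS}, with $\eps_0$ depending only on $\al$. Larger $q$ give its extension to $2\leq p<q$. The hypothesis $f\in W^{1-\al,4/(2+\al)}$ of that theorem is not needed.
\item Part (b) is the only place where regularity of $f$ enters. It is covered by the standing assumption of \cite[Section 1.2]{HS} that the force is sufficiently smooth and decaying. It also applies to any force if $\theta_0$ and $v_0$ are bounded, as they are in the $L^\infty$ estimates of \cite[Lemma 5.5]{HS}. If one drops the standing assumption and keeps only the hypotheses displayed in \cite[Theorem 2]{HS}, then $v$ can be unbounded, see Appendix \ref{app:bdd}.
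\item In the statement in \cite{HS}, the constant is indexed by $\|v_0\|_{L^2\cap L^\infty}$. It must also depend on $\|v_0\|_1$, see Appendix \ref{app:rad}.
\end{itemize}

Here is the idea of the proof. Let $M=\sup_{t\leq T}\|v(t)\|_1$. The energy inequality and Nash's argument give $\|v(t)\|_p\leq CMt^{-\ga_p}$. Inserting this in Duhamel's formula gives
$$
M\leq\|v_0\|_1+C\eps_0M+C\|v_0\|_2^{3-\al}M^{\al-1}.
$$
Since $\al-1<1$, this bounds $M$, whatever the size of $v_0$.

The ingredients are known. The energy inequality is the one used in \cite[Lemma 5.1]{HS}. The passage from an $L^1$ bound to decay is due to Nash \cite{Nash}, and was adapted to SQG in \cite{CC}. Combining energy estimates with Duhamel's formula is familiar from Schonbek's Fourier splitting \cite{Sch}, and the scale invariant time integral is as in Kato \cite{Kato}. What we add is the closed inequality for $M$.

To state the sharpness, let $G_t$ be the kernel of $e^{-t\La^\al}$, so that $\|G_t\|_p=\|G_1\|_p\,t^{-\ga_p}$, and let $L^2(m)=\{g:(1+|x|)^mg\in L^2\}$.

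\begin{theorem}[Sharpness of the rates]
\label{sharp}
Under the assumptions of Theorem \ref{main}(a), and with $\al_0=\int v_0\,dx$,
\begin{equation}
\label{prof}
\lim_{t\to\infty}t^{\ga_p}\|v(t)-\al_0G_t\|_p=0,\qquad 1\leq p<q.
\end{equation}
In particular, if $\al_0\neq0$, then $\|v(t)\|_p\geq\f12|\al_0|\,\|G_1\|_p\,t^{-\ga_p}$ for large $t$. If moreover $\tth\in L^2$ and $v_0\in L^2(m)$, $1<m\leq3-\al$, then for a constant $A$ depending on the data,
\begin{equation}
\label{prof1}
\|v(t)-\al_0G_t\|_p\leq A\,t^{-\ga_p-\f{m-1}{\al}},\qquad t\geq1,\ 1\leq p\leq2.
\end{equation}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item This recovers the lower bound of \cite[Theorem 3]{HS}, without weighted spaces. The smallness of $\nabla\tth$ is assumed in the proof given there as well, see \cite[Proposition 6.1]{HS}.
\item The remainder estimate stated in \cite[Theorem 3]{HS} has $m+1-\al$ in place of $m-1$. That exponent fails already for $f=0$, and the one in \eqref{prof1} is optimal for $p=2$, see Appendix \ref{app:rad}.
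\end{itemize}

Section \ref{sec:2} fixes notation and recalls standard inequalities. Section \ref{sec:3} proves the decay estimate for regular solutions, which is the heart of the matter. Section \ref{sec:4} deals with existence, uniqueness and boundedness, and Section \ref{sec:5} proves Theorem \ref{sharp}. The Appendix contains the examples mentioned in the remarks, and is not used in the proofs. We use no result of \cite{HS}, and no well-posedness theorem for SQG.

\section{Preliminaries}
\label{sec:2}

\subsection{Function spaces and Riesz transforms}
Primes denote conjugate exponents. Note that $1<r'<2<r$. The constants $c,C>0$ depend only on $\al$ and the Lebesgue exponents involved, while $A$ may depend on the data. We use the following facts, see \cite{Stein}. The Riesz transforms satisfy $\|\ku_g\|_p\leq C\|g\|_p$ for $1<p<\infty$. The Sobolev inequalities state that $\|g\|_p\leq C\|\La^sg\|_k$ if $1<k<p<\infty$ and $\f1k-\f1p=\f s2$, and that
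\begin{equation}
\label{sob}
\|\phi\|_r\leq C\|\nabla\phi\|_{2/\al},\qquad\phi\in L^r.
\end{equation}
The Leibniz rule and the Gagliardo--Nirenberg inequality $\|\nabla g\|_{2k}^2\leq C\|g\|_q\|\nabla^2g\|_2$, see \cite{Nir}, give the usual product estimate
\begin{equation}
\label{prod}
\|gh\|_{W^{2,k}}\leq C(\|g\|_q\|h\|_{H^2}+\|g\|_{H^2}\|h\|_q),\qquad \f1k=\f12+\f1q.
\end{equation}

\subsection{The fractional Laplacian}
The next bound is the Stroock--Varopoulos inequality \cite{V}, followed by Sobolev embedding. Let $\ka=\f{2}{2-\al}$.

\begin{lem}
\label{SV}
If $v\in H^2$ and $2\leq p<\infty$, then $\int|v|^{p-2}v\,\La^\al v\,dx\geq c\|v\|_{\ka p}^p$.
\end{lem}
\begin{proof}
Let $h(z)=|z|^{\f p2-1}z$. By the Cauchy--Schwarz inequality,
$$
(h(a)-h(b))^2\leq(a-b)\int_b^ah'(z)^2dz=\f{p^2}{4(p-1)}(a-b)(|a|^{p-2}a-|b|^{p-2}b).
$$
Put $a=v(x)$, $b=v(y)$ and integrate against $|x-y|^{-2-\al}dxdy$. This kernel represents the bilinear form of $\La^\al$, up to a constant. Hence the integral in the lemma is at least $c\|\La^{\al/2}h(v)\|_2^2\geq c\|h(v)\|_{2\ka}^2=c\|v\|_{\ka p}^p$.
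\end{proof}

\subsection{The function $G$ and Duhamel's formula}
We have $G_t(x)=t^{-2/\al}G(t^{-1/\al}x)$, where $\hat G(\xi)=e^{-|\xi|^\al}$. The function $G$ is a probability density, and $G+|\nabla G|\leq C(1+|x|)^{-2-\al}$, see \cite{BG,BJ}. By Young's inequality, uniformly in the exponents,
\begin{equation}
\label{ker}
\|\nabla G_t*H\|_p\leq Ct^{-\f1\al-\f2\al(\f1k-\f1p)}\|H\|_k,\qquad1\leq k\leq p\leq\infty.
\end{equation}
This power of $t$ is integrable at zero exactly when $\f1k-\f1p<\f1r$. For $\f1k-\f1p=\f1q$, it is $t^{-\be}$ with
$$
\be:=\f1\al+\f{2}{\al q}<1.
$$
The integral form of \eqref{pert} is
\begin{equation}
\label{duh}
v(t)=G_t*v_0-\cb F_\phi(v)(t),\qquad \cb H(t):=\sum_{j=1}^2\int_0^t\p_jG_{t-s}*H_j(s)\,ds.
\end{equation}

\section{A priori estimates in $L^p$ spaces}
\label{sec:3}
In this section $\phi,v_0\in C_0^\infty$, and $\phi$ need not be a steady state. Let $v\in C([0,T];H^2)$ solve \eqref{duh}. Since $H^2$ is an algebra and products of $L^2$ functions are integrable, $F_\phi(v)\in C([0,T];H^2\cap L^1)$. Thus $v\in C([0,T];L^1\cap L^\infty)\cap C^1([0,T];L^2)$, which justifies the computations below.

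\begin{prop}
\label{key}
There is $\eps_0=\eps_0(\al,q)>0$ such that, if $\|\nabla\phi\|_{2/\al}<\eps_0$, then $v$ satisfies \eqref{decay} on $(0,T]$, with $C=C(\al,q)$.
\end{prop}
\begin{proof}
Write the equation as $v_t+\La^\al v+\ku_{\phi+v}\cdot\nabla v=-\ku_v\cdot\nabla\phi$, and multiply it by $|v|^{p-2}v$, where $p=2$ or $p=q$. The transport term integrates to zero. By Lemma \ref{SV} and H\"older's inequality, since $\f\al2+\f1\ka=1$,
$$
\f1p\f{d}{dt}\|v\|_p^p+c\|v\|_{\ka p}^p\leq\|\nabla\phi\|_{2/\al}\|\ku_v\|_{\ka p}\|v\|_{\ka p}^{p-1}\leq C\eps_0\|v\|_{\ka p}^p.
$$
For small $\eps_0$, we conclude that
\begin{equation}
\label{energy}
\f{d}{dt}\|v\|_p^p\leq-c\|v\|_{\ka p}^p,\qquad p=2,q.
\end{equation}
In particular, $\|v\|_2$ and $\|v\|_q$ do not increase.

Let $M=\sup_{t\leq T}\|v(t)\|_1<\infty$. Interpolating $L^q$ between $L^1$ and $L^{\ka q}$ gives $\|v\|_q^{q+1/\ga_q}\leq M^{1/\ga_q}\|v\|_{\ka q}^q$. So \eqref{energy} yields $\f{d}{dt}\|v\|_q^{-1/\ga_q}\geq cM^{-1/\ga_q}$ as long as $v\neq0$, and therefore $\|v(t)\|_q\leq CMt^{-\ga_q}$. Interpolating with $\|v\|_1\leq M$, we get
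\begin{equation}
\label{nash}
\|v(t)\|_p\leq CMt^{-\ga_p},\qquad1\leq p\leq q.
\end{equation}

It remains to bound $M$. We use \eqref{nash} for $\|v\|_{r'}$, and for only $\al-1$ of the two powers in $\|v\|_2^2$. The two resulting rates coincide, because $\ga_{r'}=(\al-1)\ga_2=1-\f1\al$. With \eqref{sob}, this gives
\begin{align*}
\|F_\phi(v)(s)\|_1&\leq C\|\phi\|_r\|v(s)\|_{r'}+C\|v_0\|_2^{3-\al}\|v(s)\|_2^{\al-1}\\
&\leq C\big(\eps_0M+\|v_0\|_2^{3-\al}M^{\al-1}\big)s^{\f1\al-1}.
\end{align*}
Take $L^1$ norms in \eqref{duh}. Since $\int_0^t(t-s)^{-\f1\al}s^{\f1\al-1}ds$ is finite and independent of $t$,
$$
M\leq\|v_0\|_1+C\eps_0M+C\|v_0\|_2^{3-\al}M^{\al-1}.
$$
For small $\eps_0$, the second term on the right is at most $M/4$. By Young's inequality, the third is at most $M/4+C\|v_0\|_2^{(3-\al)/(2-\al)}$. Hence $M\leq CN$, and \eqref{nash} becomes \eqref{decay}.
\end{proof}

\section{Construction of the solution}
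\label{sec:4}
We now complete the proof of Theorem \ref{main} by approximation, decreasing $\eps_0(\al,q)$ when necessary.

\subsection{Regular solutions}
\label{sec:4.1}
Let $\phi,v_0\in C_0^\infty$ and $\|\nabla\phi\|_{2/\al}<\eps_0$. The map $F_\phi$ is Lipschitz on bounded subsets of $H^2$, and $\cb$ has norm at most $CT^{1-1/\al}$ on $C([0,T];H^2)$. The contraction principle gives a solution in this space, which can be continued as long as $\|v\|_{H^2}$ stays bounded. On its interval of existence $\|v\|_q\leq\|v_0\|_q$, so \eqref{prod} gives $\|F_\phi(v)\|_{W^{2,k}}\leq A(1+\|v\|_{H^2})$, where $\f1k=\f12+\f1q$. For $T$ in this interval and $\la>0$, put $Y=\sup_{t\leq T}e^{-\la t}\|v(t)\|_{H^2}$. By \eqref{ker},
$$
Y\leq\|v_0\|_{H^2}+A(1+Y)\int_0^\infty e^{-\la s}s^{-\be}ds\leq\|v_0\|_{H^2}+A\la^{\be-1}(1+Y),
$$
with $A$ independent of $T$ and $\la$. For large $\la$, this bounds $Y$ independently of $T$. So the solution is global.

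\subsection{Uniqueness and passage to the limit}
Both follow from one estimate, an integral version of the $\dot H^{-1/2}$ uniqueness argument used for SQG in \cite{CW}. Let $a=\f{4}{3-\al}$, so that $2<a<q$ and $\f{1}{a'}=\f1a+\f1r$. Given $T,\la>0$, write $[w]_p=\|e^{-\la t}w\|_{L^2(0,T;L^p)}$.

\begin{lem}
\label{stab}
Let $\|\phi_1\|_r,\|\phi_2\|_r\leq C\eps_0$, and let $v_1,v_2$ have norm at most $K$ in $L^\infty(0,T;L^2\cap L^q)$. There is $\la=\la(\al,q,K)$ such that
$$
[\cb F_{\phi_1}(v_1)-\cb F_{\phi_2}(v_2)]_a\leq\tfrac12[v_1-v_2]_a+CK\sqrt T\,\|\phi_1-\phi_2\|_r.
$$
\end{lem}
\begin{proof}
We claim that
\begin{equation}
\label{B}
[\cb H]_a\leq C[H]_{a'},\qquad[\cb H]_a\leq C\la^{\be-1}[H]_k,\quad\f1k=\f1a+\f1q.
\end{equation}
The second bound is \eqref{ker} and Young's inequality in time. For the first, note that $\int_0^\infty|\xi|e^{-t(\la+|\xi|^\al)}dt\leq|\xi|^{1-\al}$. Young's inequality in time and Plancherel's theorem then give $[\La^{(\al-1)/2}\cb H]_2\leq C[\La^{-(\al-1)/2}H]_2$. Now apply the embedding $\dot H^{(\al-1)/2}\subset L^a$ and its dual.

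With $w=v_1-v_2$ and $\psi=\phi_1-\phi_2$, we have
$$
F_{\phi_1}(v_1)-F_{\phi_2}(v_2)=(w\ku_{\phi_1}+\phi_1\ku_w)+(v_2\ku_\psi+\psi\ku_{v_2})+(w\ku_{v_1}+v_2\ku_w).
$$
Apply the first bound in \eqref{B} to the first two groups, and the second bound to the third group. By H\"older's inequality, the total is at most
$$
C\eps_0[w]_a+CK\sqrt T\|\psi\|_r+CK\la^{\be-1}[w]_a.
$$
Take $\eps_0$ small and $\la$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Uniqueness is Lemma \ref{stab} with $\phi_1=\phi_2=\tth$. For existence, choose $\phi_n,v_{0,n}\in C_0^\infty$ with $\|\nabla\phi_n\|_{2/\al}<\eps_0$, $\phi_n\to\tth$ in $L^r$, and $v_{0,n}\to v_0$ in $L^1\cap L^q$. Let $v_n$ be the global solutions of Section \ref{sec:4.1}. By Proposition \ref{key}, they are uniformly bounded in $L^1\cap L^q$. By \eqref{duh} and Lemma \ref{stab}, they form a Cauchy sequence in $L^2(0,T;L^a)$ for every $T$. The limit $v$ satisfies \eqref{decay} for almost every $t$, by Fatou's lemma. It solves \eqref{duh}, by Lemma \ref{stab} again.

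Since $F_{\tth}(v)$ is bounded in $L^1$, the right side of \eqref{duh} is continuous in $t$ with values in $L^1$. For this representative of $v$, Fatou's lemma extends \eqref{decay} to every $t>0$. Finally, \eqref{decay1} follows from \eqref{decay}, using $\|v\|_p\leq\max(\|v\|_1,\|v\|_q)$ for $t\leq1$.
\end{proof}

\subsection{$L^\infty$ bounds}
\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that $\tth\in L^q$. Then $F_{\tth}(v)$ is bounded in $L^{q/2}$, uniformly in time. Write \eqref{duh} starting from the time $\max(0,t-1)$. The free term is bounded in $L^\infty$ by $\|v_0\|_\infty+C\|v_0\|_q$. The integral term is uniformly bounded by \eqref{ker}, since $\f2q<\f1r$.

It remains to see that $f\in L^\infty$ implies $\tth\in L^q$. By the Sobolev and H\"older inequalities, $\ck z=\La^{-\al}\dv(z\,\ku_{\tth})$ has norm at most $C\|\tth\|_r\leq\f12$ on both $L^r$ and $L^q$. The function $g=(I+\ck)\tth\in L^r$ satisfies $\La^\al g=f$, by \eqref{steady}. So $g=G_1*g+\int_0^1G_t*f\,dt$ is bounded, and $g\in L^r\cap L^q$. The Neumann series $\tth=\sum_{n\geq0}(-\ck)^ng$ therefore converges in $L^q$.
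\end{proof}

\section{A posteriori estimates: the asymptotic profile}
\label{sec:5}
\begin{proof}[Proof of Theorem \ref{sharp}]
We treat the two terms in \eqref{duh} separately. Since $\|G(\cdot-y)-G\|_p\leq C\min(1,|y|)$, Minkowski's inequality gives
$$
t^{\ga_p}\|G_t*v_0-\al_0G_t\|_p\leq C\int|v_0(y)|\min(1,t^{-1/\al}|y|)\,dy.
$$
The right side tends to zero by dominated convergence. For $1<m<2$, it is at most $Ct^{-(m-1)/\al}\||y|^mv_0\|_2$, by the Cauchy--Schwarz inequality.

Let $F=F_{\tth}(v)$. Given $\de>0$, split $\tth=\phi_1+\phi_2$, with $\|\phi_1\|_r\leq\de$ and $\phi_2\in L^2$. By \eqref{decay1},
$$
\|F(s)\|_1\leq C\de\|v\|_{r'}+C(\|\phi_2\|_2+\|v\|_2)\|v\|_2\leq A\de s^{\f1\al-1}+A_\de s^{-\f1\al}.
$$
Consequently,
\begin{equation}
\label{rem}
\|\cb F(t)\|_1\leq A\de+A_\de t^{-\f{2-\al}{\al}}.
\end{equation}
Thus $\|\cb F(t)\|_1\to0$. Also, $\cb F=G_t*v_0-v$ is $O(t^{-\ga_q})$ in $L^q$. Interpolation proves \eqref{prof}.

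If $\tth\in L^2$, we may take $\de=0$. In addition, $\|F(s)\|_k\leq A\|v(s)\|_q$ for $\f1k=\f12+\f1q$. As $\be+\ga_q=\f3\al$, \eqref{ker} yields
$$
\|\cb F(t)\|_2\leq A\int_0^{t/2}(t-s)^{-\f2\al}s^{-\f1\al}ds+A\int_{t/2}^t(t-s)^{-\be}s^{-\ga_q}ds\leq At^{-\ga_2-\f{2-\al}{\al}}.
$$
Interpolating this with \eqref{rem}, and using $m-1\leq2-\al$, we obtain \eqref{prof1}.
\end{proof}

\appendix
\section{Examples for the remarks}

\subsection{The constant and the remainder}
\label{app:rad}
If $g$ is radial, then $\dv(g\,\ku_g)=0$. So for $f=\tth=0$ and radial $v_0$, the solution is $G_t*v_0$.

Take $v_0=\la g(\la\,\cdot)$, with $g$ a Gaussian and $\la\to0$. These data are bounded in $L^2\cap L^\infty$, while $\|v(t)\|_2=\|G_{\la^\al t}*g\|_2\to\|g\|_2$ for each $t$. Hence the constant in \eqref{decay1} cannot be controlled by $\|v_0\|_{L^2\cap L^\infty}$ alone.

Next, take $\hat v_0=|\xi|^\mu e^{-|\xi|^2}$, with $\mu>m-1$. Then $|v_0|\leq A(1+|x|)^{-2-\mu}$, so $v_0\in L^\infty\cap L^2(m)$. Moreover, $\al_0=0$ and $\|v(t)\|_2\sim t^{-\ga_2-\mu/\al}$ for large $t$. Thus, for $p=2$, the number $m-1$ in \eqref{prof1} cannot be increased.

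\subsection{Boundedness can fail for a rough force}
\label{app:bdd}
Let $\chi\in C_0^\infty(\{|x|<\f12\})$ be radial and equal to $1$ near the origin. For $\f\al2<\si<1$ and small $\eps>0$, put
$$
\tth=\eps\chi(x)|x|^{1-\al}\big|\log|x|\big|^{-\si},\qquad f=\La^\al\tth,\qquad v_0=\chi(x)\f{x_2}{|x|}.
$$
Then $\tth$ is a steady state, and $\|\nabla\tth\|_p=O(\eps)$ for $1\leq p\leq\f2\al$. In particular, $\La^{1-\al}f\in L^{4/(2+\al)}$, and the hypotheses displayed in \cite[Theorem 2]{HS} hold. Suppose that $v\in L^\infty(0,T;L^2\cap L^\infty)$ for some $T>0$. We derive a contradiction. Below, $\la\to0$, $\ell=\log(1/\la)$ and $0\leq t\leq\la^\al$.

We first show that, uniformly in $t$,
\begin{equation}
\label{close}
\|v(t)-v_0\|_r=o(\ell\la^{\al-1}).
\end{equation}
Since $|\nabla v_0|\leq A/|x|$ and $r>2$, we have $\|v_0(\cdot-y)-v_0\|_r\leq A|y|^{\al-1}$, whence $\|G_t*v_0-v_0\|_r\leq A\la^{\al-1}$. Split $\tth=\phi_1+\phi_2$, with $\|\phi_1\|_r\leq\de$ and $\phi_2\in L^\infty$. The flux $F_{\tth}(v)-\phi_1\ku_v$ is bounded in $L^r$, so it contributes at most $A_\de\la^{\al-1}$ to \eqref{close}. The Riesz transforms have norm $O(\ell)$ on $L^\ell$, so $\|\phi_1\ku_v\|_k\leq A\de\ell$ for $\f1k=\f1r+\f1\ell$. By \eqref{ker}, this term contributes at most $A\de\ell\la^{\al-1-2/\ell}=Ae^2\de\ell\la^{\al-1}$. This proves \eqref{close}.

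Next, $\ku_{v_0}(x)$ is a nonzero multiple of $\mathrm{p.v.}\int(x-y)^\perp|x-y|^{-3}v_0(y)\,dy$. Let $\la/2<|x|<2\la$. The region $|y|<4\la$ contributes $O(1)$, by scaling. In the remaining region, replacing $x-y$ by $-y$ costs $O(1)$. Polar coordinates then give $\ku_{v_0}(x)=c_0\ell e_1+O(1)$, with $c_0\neq0$ and $e_1=(1,0)$. By \eqref{close} and H\"older's inequality, the mean of $|\ku_{v(t)}-c_0\ell e_1|$ over this annulus is $o(\ell)$.

Test the equation against $\zeta_\la=\la^{-2}\zeta(\cdot/\la)$, where $\zeta\geq0$ is a nonzero smooth function supported in $|x-e_1|<\f12$. We obtain
$$
\int_0^{\la^\al}\dpr{\ku_v\cdot\nabla\tth}{\zeta_\la}dt=\dpr{v_0-v(\la^\al)}{\zeta_\la}+\int_0^{\la^\al}\big(\dpr{v\,\ku_{\tth+v}}{\nabla\zeta_\la}-\dpr{v}{\La^\al\zeta_\la}\big)dt.
$$
The right side is $O(1)$, because $\|\zeta_\la\|_1=O(1)$ and $\|\nabla\zeta_\la\|_{r'}+\|\La^\al\zeta_\la\|_1=O(\la^{-\al})$. On the support of $\zeta_\la$, both $-\p_1\tth$ and $|\nabla\tth|$ are comparable to $\la^{-\al}\ell^{-\si}$. So the absolute value of the left side is comparable to $\ell^{1-\si}$, which tends to infinity. This is the desired contradiction.

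\end{document}
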